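\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Saxl graphs of primitive groups]{Common neighbours in the Saxl graphs of \\ primitive groups with small stabilisers}
\author{Claude}
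\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group of degree $n$ with point stabiliser $H \ne 1$. Two points are adjacent in the Saxl graph of $G$ if they form a base. Burness and Giudici conjectured that if this graph has an edge, then any two vertices have a common neighbour. The conjecture was recently disproved by Rizzoli and Thomas. We show that it holds in a strong form whenever $H$ is small, with no assumption on the O'Nan--Scott type of $G$ or the structure of $H$. More precisely, for every $t$ there exists $\e>0$ such that if $|H| \leqs n^{\e}$, then $G$ has base size two and any $t$ vertices have a common neighbour. For such groups almost all pairs of points can fail to be bases, so fixed point ratio estimates do not suffice. Our main tool is a resampling theorem which produces a common regular point for several subgroups of a wreath product.
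\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs \Sym(\Omega)$ be a finite transitive group of degree $n$ with point stabiliser $H \ne 1$. A set of points is a \emph{base} if only the identity fixes all of them, and $b(G)$ denotes the smallest size of a base. The \emph{Saxl graph} $\Sigma(G)$, introduced by Burness and Giudici \cite{BG}, is the graph on $\Omega$ whose edges are the bases of size two.

The base size of a primitive group is closely tied to its order. Clearly $|G| \leqs n^{b(G)}$, and Pyber's conjecture, whose proof was completed in \cite{DHM}, gives a converse. Halasi, Liebeck and Mar\'oti \cite{HLM} obtained the explicit bound $b(G) \leqs 2\log_n|G|+24$. However small $H$ is, this only yields $b(G) \leqs 26$, so it does not bear on Saxl's programme of determining the primitive groups with $b(G)=2$. Work on that programme has proceeded family by family (see \cite{F1,F2}, for example).

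The study of Saxl graphs has been driven by \cite[Conjecture 4.5]{BG}, which predicts that any two vertices of $\Sigma(G)$ have a common neighbour if $G$ is primitive and $b(G)=2$. Some families of almost simple, diagonal and twisted wreath type are treated in \cite{BG}. Burness and Huang \cite{BH} proved the conjecture for almost simple groups with soluble stabilisers and, building on \cite{CD}, for groups with socle ${\rm L}_2(q)$. Affine groups with sporadic stabilisers are handled in \cite{LP,RT}. In general, however, the conjecture is false: Rizzoli and Thomas \cite{RT} have found infinitely many counterexamples of each of the affine, product and twisted wreath types.

It is therefore natural to ask what remains true for all primitive groups. Our main result shows that a bound on the order alone forces both a base of size two and the common neighbour property.

\begin{theorem}\label{t:main}
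For every positive integer $t$ there exists $\e(t)>0$ with the following property. If $G$ is a finite primitive group of degree $n$ with point stabiliser $H$, and $1<|H| \leqs n^{\e(t)}$, then $b(G)=2$ and any $t$ vertices of $\Sigma(G)$ have a common neighbour.
\end{theorem}

\begin{corol}\label{c:one}
There is an absolute constant $\e>0$ such that the Burness--Giudici conjecture holds for every primitive group of degree $n$ and order at most $n^{1+\e}$. Moreover, for nonregular primitive groups, the clique number of $\Sigma(G)$ tends to infinity as $\log_n|G| \to 1$.
\end{corol}

For affine groups this can be phrased in terms of \emph{regular} vectors, that is, vectors with trivial stabiliser.

\begin{corol}\label{c:two}
There is an absolute constant $\e>0$ such that if $V$ is a finite vector space over a prime field and $H \leqs \GL(V)$ is irreducible with $|H| \leqs |V|^{\e}$, then every vector is a sum of two regular vectors.
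\end{corol}

\begin{remk}\label{r:main}
The following comments put Theorem \ref{t:main} in context.
\begin{itemize}
\item[(a)] Let $p$ be an odd prime and let $G = D_{2p} \wr C_k$ act on $\FF_p^k$. Then $G$ is primitive and $\log_n|H| \to 1/\log p$ as $k \to \infty$. Two vectors that agree in a coordinate do not form a base, so the $p$ constant vectors have no common neighbour. Hence $\e(t)$ must tend to $0$ as $t \to \infty$.
\item[(b)] Let $Q(G)$ be the probability that a random pair of points is not a base. The usual way to find a common neighbour of $t$ vertices is to prove that $Q(G)<1/t$, as in \cite{BG,BH}. This cannot give Theorem \ref{t:main}. Indeed, if we fix a large $p$ in (a) and let $k \to \infty$, then the theorem applies, but $Q(G) \geqs 1-(1-1/p)^k \to 1$.
\item[(c)] We have not tried to compute $\e(t)$. Our results do not decide whether $\Sigma(G)$ has bounded diameter for all primitive groups with $b(G)=2$; it is asked in \cite{RT} whether the diameter is always at most $3$. They reduce this question to the groups with $n^{\e(2)}<|H|<n$.
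\end{itemize}
\end{remk}

The main difficulty in the proof arises when $H$ preserves a product structure on $\Omega$. Although $H$ is small, the group that it induces on a coordinate, or on a block of coordinates, may be very large. In that case there need not be any local invariants with which to tell the coordinates apart. We overcome this with Theorem \ref{t:res}, whose hypothesis on the size of a group concerns only the subgroups \emph{supported} on each set of coordinates. The proof uses a resampling algorithm in the spirit of Moser and Tardos \cite{MT}. In place of a local lemma condition on the symmetries, the analysis uses the tight sets of a supermodular function, which are familiar in polymatroid theory (see \cite{BCT}). This part of the paper is elementary, but the rest depends on the classification of finite simple groups.

After some preliminaries in Section \ref{s:prel}, we prove Theorem \ref{t:res} in Section \ref{s:res}. In Section \ref{s:frames} we adapt it to allow for elements that fix a large part of a coordinate, such as transvections. The O'Nan--Scott types are treated in Sections \ref{s:aff} and \ref{s:as}, and the proof of Theorem \ref{t:main} is completed in Section \ref{s:proof}.

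\vspace{2mm}

\noindent \textbf{Notation.} Groups are finite and act on the right, and logarithms are to the base $2$. A \emph{component} is a quasisimple subnormal subgroup $S$, and we write $\bar{S} = S/Z(S)$. We freely use the fact that a non-abelian simple group $T$ is $2$-generated, so $|\Aut(T)| \leqs |T|^2$, and that $|\Out(T)| = O(\log|T|)$. The Riemann zeta function is denoted by $\zeta$.

\section{Preliminaries}\label{s:prel}

\subsection{Coordinate groups}

Let $X$ be the disjoint union of finite sets $X_x$, indexed by a finite set $I$. A \emph{coordinate group} is a subgroup $H$ of $\Sym(X)$ that permutes the sets $X_x$. It acts on $I$, and also on $\prod_x X_x$, where we identify a tuple with its set of entries. The \emph{support} $\supp(g)$ of $g \in H$ is the set of $x \in I$ such that $g$ does not fix $X_x$ pointwise. For $A \subseteq I$, put
\[
H(A) = \{ g \in H \,:\, \supp(g) \subseteq A\}.
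\]
Since $H(A) \cap H(B) = H(A \cap B)$, we have
\begin{equation}\label{e:super}
|H(A)||H(B)| \leqs |H(A \cup B)||H(A \cap B)|,
\end{equation}
with equality if and only if $H(A \cup B) = H(A)H(B)$.

\begin{lem}\label{l:her}
If $H$ is transitive on $I$, then $|H(A)| \leqs |H|^{|A|/|I|}$ for all $A \subseteq I$.
\end{lem}

\begin{proof}
Put $f(A) = |H(A)||H|^{-|A|/|I|}$. By \eqref{e:super}, the union of two sets maximising $f$ also maximises $f$. The largest such set is therefore $H$-invariant, so it is $\emptyset$ or $I$. Finally, $f(\emptyset)=f(I)=1$.
\end{proof}

\subsection{Counting}

Suppose that the members of a finite set have non-negative weights, and that for each $b \geqs 0$ at most $2^{\eta b}$ of them have weight at most $b$. Then the $j$th smallest weight $w_j$ is at least $\eta^{-1}\log j$, so
\begin{equation}\label{e:zeta}
\sum_{j \geqs 2} 2^{-\lambda w_j} \leqs \zeta(\lambda/\eta)-1
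\end{equation}
for $\lambda>\eta$. For fixed $\lambda$, the right hand side tends to $0$ with $\eta$.

The next lemma is a case of the fact that a vertex of a Minkowski sum has a unique decomposition.

\begin{lem}\label{l:min}
Let $A_1, \ldots, A_s$ be nonempty subsets of a set $B$ of size $m$. As we range over the linear orders on $B$, the tuple $(\min A_1, \ldots, \min A_s)$ takes at most $\binom{s+m}{m}$ values.
\end{lem}

\begin{proof}
It suffices to show that the tuple is determined by its multiset of entries. Suppose two orders give tuples $(a_i)$ and $(a_i')$ with the same multiset, and let $r$ be the rank function of the first order. Then $r(a_i) \leqs r(a_i')$ for all $i$ and $\sum_i r(a_i) = \sum_i r(a_i')$, so $a_i=a_i'$ for all $i$.
\end{proof}

\begin{lem}\label{l:part}
Consider a digraph on $s$ vertices, and a set $B$ of $m$ vertices containing the head of every arc. There are at most $\binom{s+m}{m}48^{2m}$ partitions of the vertex set such that
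\begin{itemize}
\item[{\rm (i)}] each part meets $B$ and induces a weakly connected subgraph; and
\item[{\rm (ii)}] the parts can be ordered so that no arc goes from a part to an earlier part.
\end{itemize}
\end{lem}

\begin{proof}
We encode such a partition by a sequence of contractions, as in Bor\r{u}vka's algorithm. Order the vertices compatibly with the parts. By (ii), if a vertex has an out-neighbour in its own part, then its first out-neighbour is in that part. The same holds for in-neighbours and the last in-neighbour.

By (i), every vertex outside $B$ has an out-neighbour in its own part. Merge each of these vertices with its first out-neighbour, discarding loops. By Lemma \ref{l:min} there are at most $\binom{s+m}{m}$ outcomes. We obtain a digraph on $m$ vertices, with a partition into connected parts satisfying (ii).

Now label each vertex according to whether it is alone in its part, has an out-neighbour in its part, or neither. Delete the vertices of the first kind. Merge each vertex of the second kind with its first out-neighbour, and each of the third kind with its last in-neighbour. There are at most $3^m\binom{2m}{m}^2 \leqs 48^m$ outcomes, and at most $m/2$ vertices remain. Repeat until no vertices remain. The sequence of outcomes determines the partition.
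\end{proof}

\subsection{Length functions}

A \emph{length function} on a group $K$ is a class function $\psi: K \to [0,1]$ with $\psi(1)=0$, $\psi(g^{-1}) = \psi(g)$ and $\psi(gh) \leqs \psi(g)+\psi(h)$. We say that $\psi$ is \emph{nondegenerate} on a component $S$ if $\psi(a)+\psi(b) \geqs 1$ whenever $S = \langle a,b\rangle$. For example, if $T$ is a non-abelian simple group, then
\[
\|a\| = \frac{\log|T:C_T(a)|}{\log|T|}
\]
defines a length function on $\Aut(T)$ that is nondegenerate on $T$.

\begin{lem}\label{l:length}
There is an absolute constant $C_0 \geqs 8$ such that the following hold whenever $\psi$ is a length function on $K$ that is nondegenerate on a component $S$.
\begin{itemize}
\item[{\rm (i)}] If $\psi(g)<1/C_0$, then $g$ normalises $S$.
\item[{\rm (ii)}] The elements $g \in N_K(S)$ with $\psi(g) \leqs \theta$ induce at most $|\bar{S}|^{C_0\theta}$ automorphisms of $\bar{S}$.
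\item[{\rm (iii)}] If $g \in N_K(S)$ induces $a \in \Aut(\bar{S})$, then $\|a\| \leqs C_0\psi(g)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_\theta$ be the image in $\bar{S}$ of $\{s \in S : \psi(s) \leqs \theta\}$. This is a normal subset. If $|N_\theta|>1$, then a theorem of Liebeck and Shalev \cite[Theorem 1.1]{LSh01} gives $N_\theta^m = \bar{S}$ for some $m \leqs c\log|\bar{S}|/\log|N_\theta|$, where $c \geqs 1$ is absolute. Two generators of $\bar{S}$ then lift to generators of $S$ of length at most $m\theta$, so $2m\theta \geqs 1$. Thus $|N_\theta| \leqs |\bar{S}|^{2c\theta}$ in all cases. Put $C_0 = 16c$ and write $S = \langle s_1,s_2\rangle$.

The automorphism induced by $g \in N_K(S)$ is determined by the images of $[s_1,g]$ and $[s_2,g]$, which lie in $N_{2\psi(g)}$. This gives (ii), and (iii) follows by applying (ii) to the $S$-conjugates of $g$. If $S^g \ne S$, then $S^g$ centralises $S$, so $[[g,s],s'] = [s,s']$ for all $s,s' \in S$. Hence $N_{4\psi(g)}$ contains every commutator in $\bar{S}$. The image of $s_1$ or $s_2$ has at least $|\bar{S}|^{1/2}$ conjugates, so $8c\psi(g) \geqs 1/2$ and (i) follows.
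\end{proof}

\section{Resampling}\label{s:res}

The goal of this section is the following result. The family $\mathcal{E}$ is needed only in Section \ref{s:frames}, and may be taken to be empty on a first reading.

\begin{thm}\label{t:res}
Given a positive integer $t$ and $0<\gamma \leqs 1$, there exists $\e_1 = \e_1(t,\gamma)>0$ with the following property. Let $H_1, \ldots, H_t$ be coordinate groups on $X$, let $u \geqs 2$ be real, and let $Y_x \subseteq X_x$ satisfy $|Y_x| \geqs u$. Give $Y = \prod_x Y_x$ the uniform measure, and let $\mathcal{E}$ be a finite family of events, where $E \in \mathcal{E}$ depends only on the coordinates in a nonempty set $\Lambda_E$. Assume that
\begin{itemize}
\item[{\rm (a)}] if $g \in H_i$ fixes $x \in \supp(g)$, then $g$ fixes at most $|Y_x|/u$ points of $Y_x$;
\item[{\rm (b)}] $|H_i(A)| \leqs u^{\e_1|A|}$ for all $i$ and all $A \subseteq I$; and
\item[{\rm (c)}] $\PP(E) \leqs 2^{-\gamma|\Lambda_E|}$ for all $E$, and $\sum_{E \,:\, x \in \Lambda_E}\PP(E)^{1/2} \leqs \e_1$ for all $x$.
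\end{itemize}
Then some $v \in Y$ has trivial stabiliser in every $H_i$ and lies in no member of $\mathcal{E}$.
\end{thm}

Put $\delta = \gamma/64$ and assume $\e_1 \leqs \delta/2$. We discard the empty members of $\mathcal{E}$.

\subsection{The algorithm}

A \emph{state} consists of a tuple $v \in Y$ and a \emph{level} $\ell(x) \geqs 0$ for each $x \in I$. Initially $v$ is uniformly random and all levels are $0$. In any state we write $L_j = \{x : \ell(x) \geqs j\}$.

A \emph{move} is a quadruple $e = (i,j,F,\varphi)$, where $j \geqs 1$, the set $F \subseteq I$ is nonempty, and $\varphi$ is the restriction to $X_F = \bigcup_{x \in F}X_x$ of an element of $H_i$ whose support contains $F$. The move is \emph{admissible} if $\ell = j-1$ on $F$ and $\varphi$ is the restriction of an element of $H_i(L_j \cup F)$. It is \emph{active} if $v_x^{\varphi}$ is an entry of $v$ for every $x \in F$. This depends only on the coordinates of $v$ in $\Lambda_e = F \cup F^{\varphi}$. To \emph{perform} the move, we resample $v_x$ uniformly from $Y_x$ for each $x \in F$, and raise the levels on $F$ to $j$.

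An event $E \in \mathcal{E}$ is always admissible, and it is active if $v \in E$. To perform it, we resample the coordinates in $\Lambda_E$ and leave the levels unchanged.

Moves and events are called \emph{items}. Fix a linear order on all items such that moves with smaller $|F|$ precede moves with larger $|F|$. At each step, the algorithm performs the first active admissible item, and it stops if there is none.

If $1 \ne g \in H_i$ fixes $v$, then restricting $g$ to the coordinates of least level in $\supp(g)$ gives an active admissible move. So it suffices to show that the algorithm stops with positive probability.

A \emph{run} of length $M$ is a sequence of items that occurs as the first $M$ steps with positive probability. We write $N$ for the sum of the final levels, which is the sum of $|F|$ over the moves in the run. Products and sums over $E$ below are taken over the events in the run, with multiplicity.

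\begin{lem}\label{l:prob}
A given run occurs with probability at most $u^{-N/2}\prod_E \PP(E)$.
\end{lem}

\begin{proof}
Draw in advance an infinite sequence of samples for each coordinate. The run specifies which samples are current at each step. The samples discarded at a step play no role in the activity of the later items. So it suffices to bound the probability that the item at a given step is active, conditional on all the samples except those discarded at that step.

For an event $E$, this is $\PP(E)$. For a move, $\varphi$ splits $F$ into cycles and paths leaving $F$. A path with $r$ vertices in $F$ contributes a factor of at most $u^{-r}$, and a cycle of length $r \geqs 2$ at most $u^{-(r-1)}$. By (a), a fixed coordinate contributes at most $u^{-1}$. The product is at most $u^{-|F|/2}$.
\end{proof}

It remains to count runs. We first describe the set of moves in a run, ignoring their order, and then show that little extra information is needed to recover the order.

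\subsection{The moves at one level}

Fix a run and an integer $j \geqs 1$, and let $L$ be the final value of $L_j$. The sets $F$ belonging to the moves $(i,j,F,\varphi)$ partition $L$. Order $L$ so that these parts are intervals, in the order in which they were performed, using a fixed order on $I$ within each part. Put
\[
h(A) = \prod_{i=1}^t|H_i(A)|, \qquad z_x = \frac{h(L_{\leqs x})}{h(L_{<x})}, \qquad z(A) = \prod_{x \in A}z_x
\]
for $x \in L$ and $A \subseteq L$. Each $z_x$ is a positive integer.

By \eqref{e:super}, if $x = \max A$ then $h(A) \leqs z_x\,h(A \setminus \{x\})$. Hence $h(A) \leqs z(A)$, and we call $A$ \emph{tight} if equality holds. Initial segments are tight. If $A$ and $B$ are tight, then
\[
z(A)z(B) = h(A)h(B) \leqs h(A \cup B)h(A \cap B) \leqs z(A \cup B)z(A \cap B) = z(A)z(B).
\]
So $A \cup B$ and $A \cap B$ are tight, and
\begin{equation}\label{e:fact}
H_i(A \cup B) = H_i(A)H_i(B) \quad \mbox{for all $i$.}
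\end{equation}

Let $D(A)$ be the smallest tight set containing $A$, so $D(A) = \bigcup_{y \in A}D(y)$. Define a digraph on $L$ with an arc $x \to y$ whenever $x \in D(y) \setminus \{y\}$. This digraph depends only on $L$ and the numbers $z_x$, and not on the order. If $z_y=1$ then $D(y) = \{y\}$, so the head of every arc lies in $B = \{y : z_y>1\}$. Also, $D(y) \subseteq L_{\leqs y}$, so every arc goes forwards.

\begin{lem}\label{l:move}
Let $(i,j,F,\varphi)$ be a move in the run. Then $F$ meets $B$ and is weakly connected. Moreover, $\varphi$ is the restriction of an element of $H_i(D(F))$, and there are at most $z(F)$ such restrictions.
\end{lem}

\begin{proof}
Let $P$ be the union of the earlier parts, so $\varphi$ is the restriction of some $g \in H_i(P \cup F)$. As $g \notin H_i(P)$, we have $z(F)>1$ and $F$ meets $B$.

Suppose $F$ is the disjoint union of nonempty sets $F'$ and $F''$ with no arcs between them. Then $P \cup F' = P \cup D(F')$ is tight, and so is $P \cup F''$. By \eqref{e:fact} we have $g = g'g''$ with $g' \in H_i(P \cup F')$ and $g'' \in H_i(P \cup F'')$. Now $g''$ agrees with $g$ on $X_{F''}$, so the restriction of $\varphi$ to $X_{F''}$ gives a smaller move that was also admissible and active. This contradicts the choice made by the algorithm.

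Applying \eqref{e:fact} to $P$ and $D(F)$ in the same way, we see that $\varphi$ is the restriction of an element of $H_i(D(F))$. The restriction of such an element depends only on its right coset modulo $H_i(D(F) \setminus F)$. Since $D(F) \setminus F = D(F) \cap P$ is tight, there are at most $z(F)$ cosets.
\end{proof}

\subsection{The order of the steps}

We now write $z_j$ and $D_j$ for the functions attached to level $j$, and we set $z(e) = z_j(F)$ for a move $e = (i,j,F,\varphi)$ in the run. The \emph{content} of the run consists of the final levels, the functions $z_j$, the set of moves, and the number of occurrences of each event.

At a given step, a move $(i,j,F,\varphi)$ of the run is \emph{available} if $\ell = j-1$ on $F$ and $D_j(F) \subseteq L_j \cup F$. Events are always available. Available moves are admissible by Lemma \ref{l:move}. Their sets $F$ are pairwise disjoint, since only one move of the run raises a given coordinate to a given level. The item performed at each step is available, and an available move stays available until it is performed. Define
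\[
\lambda_e = \frac{\delta}{3t\,z(e)^2} \;\; \mbox{for a move $e$}, \qquad \lambda_E = 2\,\PP(E)^{1/2} \;\; \mbox{for an event $E$.}
\]

\begin{lem}\label{l:avail}
At any step and for any $y \in I$, the sum of $\lambda_e$ over the available items $e$ with $y \in \Lambda_e$ is at most $2\delta$.
\end{lem}

\begin{proof}
The events contribute at most $2\e_1 \leqs \delta$, and at most one available move has $y \in F$. Fix $i$, and list the available moves $e_a = (i,j_a,F_a,\varphi_a)$ with $y \in F_a^{\varphi_a}$ so that $j_1 \geqs j_2 \geqs \cdots$. We claim that $z(e_r) \geqs r$. This suffices, since $1+t\zeta(2) \leqs 3t$.

Put $j=j_r$, and let $A$ be the union of the current set $L_j$ with $F_1, \ldots, F_r$. If $j_a>j$ then $F_a \subseteq L_j$, and if $j_a=j$ then $L_j \cup F_a = L_j \cup D_j(F_a)$. As $L_j$ is an initial segment, both $A$ and $A \setminus F_r$ are tight at level $j$.

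For $a \leqs r$, the map $\varphi_a$ is the restriction of an element of $H_i(A)$, and it sends some $x_a \in F_a$ to $y$. So the distinct coordinates $x_1, \ldots, x_r$ lie in a single $H_i(A)$-orbit. Since $H_i(A \setminus F_r)$ fixes $x_r$, we get
\[
r \leqs |H_i(A):H_i(A \setminus F_r)| \leqs h(A)/h(A \setminus F_r) = z(e_r). \qedhere
\]
\end{proof}

\begin{lem}\label{l:order}
The number of runs with a given content is at most
\[
2^{4\delta N}\prod_{e}\lambda_e^{-1}\prod_E 2^{4\delta|\Lambda_E|}\lambda_E^{-1},
\]
where $e$ ranges over the moves.
\end{lem}

\begin{proof}
Replay a run as follows. At each step, \emph{test} the available items in order until reaching the one that is performed. This last test \emph{succeeds} and the others \emph{fail}. However, skip an item $e$ if it has been tested before and no coordinate in $\Lambda_e$ has been resampled since its last test. A skipped item failed its last test. It was then admissible, and hence inactive, so it is still inactive. Therefore the item to be performed is never skipped.

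For each occurrence $o$ of an item in the run, let $c_o$ be the number of failed tests of this item since its previous occurrence, or since the start. The content and the numbers $c_o$ determine the outcome of each test in turn, so they determine the run.

Each failed test counted by $c_o$ is followed by another test of the same item $e$. Between these two tests, some $y \in \Lambda_e$ is resampled at a step where $e$ is available. In total, the run resamples a coordinate $N' = N+\sum_E|\Lambda_E|$ times. So Lemma \ref{l:avail} gives $\sum_o c_o\lambda_o \leqs 2\delta N'$.

Finally, the numbers $\prod_o\lambda_o(1-\lambda_o)^{c_o}$ have sum $1$ over all tuples of non-negative integers $c_o$, and $1-\lambda \geqs 4^{-\lambda}$ for $0 \leqs \lambda \leqs 1/2$. Hence there are at most $4^{2\delta N'}\prod_o\lambda_o^{-1}$ possible tuples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
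Consider the runs of length $M$. Fix the final levels and the multiplicities of the events, for which there are at most $(M+1)^{|I|+|\mathcal{E}|}$ choices. Put $Z = u^{t\e_1N}$.

The functions $z_j$ have $N$ values in all. By (b), their product is at most $Z$, so the number $m$ of values exceeding $1$ is at most $\log Z$. By Lemma \ref{l:move} there are at most $m$ moves.

Choose $\sigma = \sigma(\delta)$ with $\zeta(\sigma) \leqs 2^{\delta}$. The number of $N$-tuples of positive integers with product at most $Z$ is at most $Z^{\sigma}\zeta(\sigma)^N \leqs Z^{\sigma}2^{\delta N}$. Given the $z_j$, Lemmas \ref{l:part} and \ref{l:move} and the bound $\binom{a+b}{b} \leqs (1+\delta)^a(1+1/\delta)^b$ show that there are at most
\[
2^{2\delta N}\left(48^2(1+1/\delta)\right)^m
\]
choices for the partitions at all levels. There are then at most $t^mZ$ choices for the entries $i$ and $\varphi$ of the moves, and $\prod_e\lambda_e^{-1} \leqs (3t/\delta)^mZ^2$.

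By Lemmas \ref{l:prob} and \ref{l:order}, the runs under consideration have total probability at most
\[
2^{7\delta N}Z^{C}u^{-N/2}\prod_E \tfrac{1}{2}\,2^{4\delta|\Lambda_E|}\PP(E)^{1/2},
\]
where $C$ depends only on $t$ and $\delta$. By (c), each factor in the product is at most $1/2$. Choose $\e_1$ so that $Ct\e_1 \leqs 1/8$. As $7\delta \leqs 1/8$ and $u \geqs 2$, the remaining terms contribute at most $2^{-N/4}$. So the whole expression is at most $2^{-M/4}$.

Therefore the algorithm lasts for $M$ steps with probability at most $(M+1)^{|I|+|\mathcal{E}|}2^{-M/4}$, and this tends to $0$ as $M \to \infty$.
\end{proof}

\section{Frames}\label{s:frames}

We would like to apply Theorem \ref{t:res} with $u$ a fixed power of $|X_x|$. Condition (a) may then fail, because the group induced on $X_x$ can have a classical or alternating component of large degree. In this section we use the events $\mathcal{E}$ to eliminate such components.

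Assume that each $X_x$ is a group of order $\nu$, and put $V = \prod_xX_x$. Let $H$ be a coordinate group that is transitive on $I$ and normalises the group of right translations by $V$. Write $K_x$ for the group induced on $X_x$ by the stabiliser of $x$. Suppose that for each $x$ we are given a set $\mathcal{S}_x$ of at most two components of $K_x$, and that this family is $H$-invariant.

A \emph{flag} at $x$ is a pair $(x,S)$ with $S \in \mathcal{S}_x$. For each $H$-orbit of flags, fix a group $S_0 \cong \bar{S}$. A \emph{frame} of $(x,S)$ is an isomorphism $S_0 \to \bar{S}$. Two frames of a flag differ by some $a \in \Aut(\bar{S})$, and we call $\|a\|$ their \emph{distance}.

A \emph{framing} of $x$ is a choice of frame for each flag at $x$. The group $H$ acts on frames and on framings. For distinct framings $d,d'$ of $x$, put
\[
w(d,d') = \max\{1,\Delta\log\nu\},
\]
where $\Delta$ is the largest distance between corresponding frames.

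\begin{prop}\label{p:frames}
Given a positive integer $t$ and $0<\gamma \leqs 1$, there exists $\e_2 = \e_2(t,\gamma)>0$ with the following property. Suppose $\nu \geqs 1/\e_2$ and $|H| \leqs |V|^{\e_2}$, and assume that for $K = K_x$,
\begin{itemize}
\item[{\rm (i)}] $1/\e_2 \leqs \log|\bar{S}| \leqs (\log\nu)^2$ for all $S \in \mathcal{S}_x$;
\item[{\rm (ii)}] the stabiliser $K_d$ of each framing $d$ has order at most $\nu^{1/10}$, and at most $\e_2\nu$ points of $X_x$ have nontrivial stabiliser in $K_d$; and
\item[{\rm (iii)}] if $d \ne d'$, then at most $2^{-\gamma w(d,d')}\nu$ points of $X_x$ are fixed by some element of $K$ mapping $d$ to $d'$.
\end{itemize}
Then for any $a_1, \ldots, a_t \in V$, there exists $v \in V$ such that each $va_i^{-1}$ has trivial stabiliser in $H$.
\end{prop}

We assume these hypotheses for the rest of the section, with $\e_2$ sufficiently small.

\subsection{Choosing the frames}

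Suppose that a frame has been chosen for every flag, and let $R$ be a set of flags. An element $h \in H$ assigns a second frame to each $f \in R$, namely the one that $h$ maps to the chosen frame of $f^h$. We call this assignment the \emph{pattern} of $h$ on $R$.

A flag is \emph{changed} by a pattern $p$ if its two frames differ. We write $|p|$ for the number of changed flags, and $\|p\|$ for $\log\nu$ times the sum over $R$ of the distances between the two frames.

\begin{lem}\label{l:regions}
Let $\eta>0$. If $\e_2$ is small enough, then we can choose the frames, and partition the flags into \emph{regions}, so that for all $b \geqs 0$ each region has at most $2^{\eta b}$ patterns $p$ with $\|p\| \leqs b$.
\end{lem}

\begin{proof}
We treat each $H$-orbit $\Phi$ of flags separately. Let $f = (x,S) \in \Phi$. A normal subgroup of $H_f$ either centralises $\bar{S}$, or induces a group containing $\Inn(\bar{S})$. Choose a chief factor $M/N$ of $H$ such that $N_f$ centralises $\bar{S}$ and $M_f$ does not. Then $M_fN/N$ acts on $\bar{S}$, and $M/N = T_1 \times \cdots \times T_s$ with each $T_i$ isomorphic to a non-abelian simple group $T$.

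Let $U$ and $W$ be the subgroups of $M_fN/N$ inducing inner and trivial automorphisms, respectively, so $U/W \cong \bar{S}$. Let $J = J(f)$ be the set of $i$ such that $T_i$ either fails to normalise one of $U$ and $W$, or acts nontrivially on $U/W$. Put $T_J = \prod_{i \in J}T_i$.

If $i \notin J$ then $[T_i,U] \leqs W$, so either $T_i \leqs W$ or $U$ projects trivially to $T_i$. Hence $U$ and $W$ are the direct products of $U \cap T_J$ and $W \cap T_J$ with a common set of factors. We obtain a section $\sigma(f) = (U \cap T_J)/(W \cap T_J)$ of $T_J$, canonically isomorphic to $\bar{S}$. All of this is $H$-equivariant, so the frames of $f$ may be regarded as frames of $\sigma(f)$. We define the regions to be the fibres of the map $f \mapsto J(f)$.

Fix a region $R$, with corresponding set $J$ of size $r$. Its stabiliser $H_R$ induces a group $A$ with $T_J \leqs A \leqs \Aut(T_J)$. This group is transitive on $\Theta = \sigma(R)$, and the fibres of $\sigma$ on $R$ have equal size. If $i \in J$ and $T_i$ fixes a section in $\Theta$, then $T_i$ acts nontrivially on it. In this case $T_i = [T_i,U] \leqs U$, so $T_i$ induces all the inner automorphisms of the section. As the $T_i$ commute, a given section is fixed by at most one of them.

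For $a \in A$, let $\psi(a)$ be the average over $\sigma \in \Theta$ of the quantity that is $1$ if $a$ moves $\sigma$, and is $\|a|_\sigma\|$ otherwise. Then $\psi$ is a length function, and the previous paragraph shows that it is nondegenerate on each $T_i$ with $i \in J$. By Lemma \ref{l:length},
\begin{equation}\label{e:ball}
|\{a \in A : \psi(a) \leqs \theta\}| \leqs |A|^{C_0\theta}.
\end{equation}

Next we bound $|A|$. Let $\eta'>0$. We claim that if $\e_2$ is small enough, then
\begin{equation}\label{e:A}
\log|A| \leqs \eta'|R|\log\nu, \quad \mbox{and} \quad \log|A| \leqs \eta'|\Theta|\sqrt{\log|S_0|} \;\; \mbox{if $|\Theta|>1$.}
\end{equation}
Let $m$ be the size of a $T_J$-orbit on $\Theta$. If $m=1$, then $r=1$ and $\Theta$ consists of the single section $T_J/1$. Distinct regions then correspond to distinct factors, so $s \geqs |I|/|R|$. Since $s\log|T| \leqs \e_2|I|\log\nu$, we get $\log|A| \leqs 2\e_2|R|\log\nu$.

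Now assume $m>1$. By (i), it suffices to prove the second bound in \eqref{e:A}. Let $P$ be the least index of a proper subgroup of $T$, which is large since $S_0$ is a section of $T$. At least $\max\{1,r-1\}$ factors act nontrivially on a $T_J$-orbit. The orbits of one such factor have size between $P$ and $|T|$. At most one of the others fixes these orbits, since two would generate a semiregular group of order $|T|^2$ on each of them. By induction we get $m \geqs \max\{P,P^{r/3}\}$.

We have $|A| \leqs |T|^{2r}r!$ and $|T| \leqs P^P$. If $m \geqs P^{3/2}$, then $\log|A| \leqs 6P\log m+r^2 = O(m)$. Otherwise $r \leqs 4$. If in addition $T \not\cong A_P$, then $|T| \leqs 4^P$ by \cite{PS}, and again $\log|A| = O(m)$. Finally, suppose $T \cong A_P$ and $m<P^{3/2}$, so $\log|A| = O(m\log P)$. By \cite[Theorem 5.2A]{DM}, the stabiliser in $T_J$ of a section is a direct product of copies of $A_{P-1}$ and $A_P$. It has $S_0$ as a composition factor, so $\log|S_0| \geqs P$. This proves \eqref{e:A}.

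Choose frames for the sections in $\Theta$ independently and uniformly at random. Let $\Delta_\sigma(a)$ be the distance between the frame of $\sigma$ and the pullback under $a$ of the frame of $\sigma^a$. We claim that with positive probability
\begin{equation}\label{e:dist}
\sum_{\sigma \in \Theta}\Delta_\sigma(a) \geqs \frac{\psi(a)|\Theta|}{24C_0} \quad \mbox{for all $a \in A$.}
\end{equation}
Suppose $a$ moves $\mu$ sections. If $\mu \leqs \psi(a)|\Theta|/2$, then the fixed sections already give the inequality. Otherwise, take a set of $\lceil\mu/3\rceil$ sections that is disjoint from its image under $a$. The corresponding numbers $\Delta_\sigma(a)$ are independent. By Lemma \ref{l:length}(ii) for $\Aut(S_0)$, each is less than $1/(2C_0)$ with probability at most $|S_0|^{-1/2}$. So the inequality fails for $a$ with probability at most $2^{\mu}|S_0|^{-\mu/12}$. By \eqref{e:ball} and \eqref{e:A}, there are at most $|S_0|^{2C_0\eta'\mu}$ such elements for each $\mu \geqs 1$. Summing over $\mu$ proves the claim.

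Fix frames satisfying \eqref{e:dist} and use them on $R$. Transport them to each other region in $\Phi$ by a single element of $H$. Every pattern $p$ on $R$ is now the pattern of an element of $H_R$, and it depends only on the image $a$ of this element in $A$. By \eqref{e:dist}, we have $\|p\| \geqs \psi(a)|R|\log\nu/(24C_0)$. Hence \eqref{e:ball} and \eqref{e:A} give the result for $R$, on taking $\eta' \leqs \eta/(24C_0^2)$. The patterns on the other regions are the transported patterns on $R$.
\end{proof}

\subsection{Making the frames visible}

Put $\gamma' = \frac{1}{2}\min\{\gamma,1/(10t)\}$. Consider the pairs $(\omega,d)$, where $\omega \in X_x$ and $d$ is a framing of $x$ for some $x \in I$.

\begin{lem}\label{l:hash}
There are $H$-invariant sets $Z_1, \ldots, Z_t$ of such pairs with the following property. Given $x \in I$, a framing $d$ of $x$ and $\alpha_1, \ldots, \alpha_t \in X_x$, let $Y$ be the set of $\omega \in X_x$ such that, for all $i$, we have $(\omega\alpha_i^{-1},d) \in Z_i$ and $\omega\alpha_i^{-1}$ has trivial stabiliser in $K_d$. Then $|Y| \geqs \nu^{1/2}$, and
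\[
|\{\omega \in Y : (\omega\alpha_i^{-1},d') \in Z_i\}| \leqs 2^{-\gamma'w(d,d')}|Y|
\]
for all $i$ and all $d' \ne d$.
\end{lem}

\begin{proof}
Place each $H$-orbit of pairs in each $Z_i$ independently with probability $\rho = \nu^{-1/(10t)}$. Since $H$ is transitive on $I$ and normalises the translations, it is enough to consider one $x$.

Let $Y'$ be the set on the left hand side, and put $w = w(d,d')$. By (ii), the mean of $|Y|$ is at least $(1-t\e_2)\nu^{9/10}$. By (iii), the pairs $(\omega,d)$ and $(\omega,d')$ lie in the same orbit for at most $2^{-\gamma w}\nu$ points $\omega$. So the mean of $|Y'|$ is at most $(2^{-\gamma w}+\rho)\nu^{9/10}$.

Each random choice affects $|Y|$ or $|Y'|$ by at most $2\nu^{1/10}$, and these effects have sum at most $2t\nu$. By the bounded differences inequality \cite{McD}, each of $|Y|$ and $|Y'|$ differs from its mean by more than $\nu^{7/10}$ with probability at most $2\exp(-\nu^{3/10}/(2t))$. By (i), there are only $2^{O(t\log^2\nu)}$ choices for $i$, $d$, $d'$ and $\alpha_1, \ldots, \alpha_t$. So we may assume that no such deviation occurs. Then $|Y| \geqs \nu^{1/2}$, and since $1 \leqs w \leqs \log\nu$,
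\[
\frac{|Y'|}{|Y|} \leqs \frac{2^{-\gamma w}+2\rho}{1-t\e_2-\rho} \leqs 2^{-\gamma'w}\cdot\frac{2^{-\gamma'}+2\nu^{-\gamma'}}{1-t\e_2-\rho} \leqs 2^{-\gamma'w}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frames}]
Put $\e_1 = \e_1(t,\gamma')$, and choose $\xi>0$ with $1+\xi \leqs 2^{\gamma'/8}$ and $2t\xi \leqs \e_1$. By Lemma \ref{l:regions} and \eqref{e:zeta}, we can choose frames and regions so that
\begin{equation}\label{e:xi}
\sum_{|p|>0}2^{-\gamma'\|p\|/8} \leqs \xi
\end{equation}
for the patterns on each region. Let $d_x$ be the chosen framing of $x$. Let $Y_x$ be the set given by Lemma \ref{l:hash} for $d_x$ and the coordinates $a_{1,x}, \ldots, a_{t,x}$.

A \emph{cluster} is a nonempty set of regions, each equipped with a pattern that changes some flag, which is connected in the following sense: two regions are adjacent if each contains a changed flag at a common $x$. Given a cluster, let $\Lambda$ be the set of $x$ having a changed flag, and let $d_x'$ be obtained from $d_x$ by making the changes. For each $i$, let $E$ be the event that
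\[
(v_xa_{i,x}^{-1},d_x') \in Z_i \quad \mbox{for all $x \in \Lambda$},
\]
and put $\Lambda_E = \Lambda$. These events form the family $\mathcal{E}$.

By Lemma \ref{l:hash}, we have $\PP(E) \leqs 2^{-\gamma'|\Lambda|}$. As each $x$ has at most two flags, we also have
\[
\PP(E)^{1/2} \leqs \prod_p 2^{-\gamma'(|p|+\|p\|)/8},
\]
where $p$ ranges over the patterns of the cluster. Call this product the \emph{weight} of the cluster.

We claim that the clusters that contain a given region $R$ and have at most $j$ regions have total weight at most $\xi$. If we remove $R$ from such a cluster, then we are left with smaller clusters, attached at distinct changed flags of $R$. Each of these contains the region of the other flag at the relevant $x$. So by induction on $j$ and \eqref{e:xi}, the total weight is at most
\[
\sum_{|p|>0}2^{-\gamma'(|p|+\|p\|)/8}(1+\xi)^{|p|} \leqs \xi.
\]
Thus condition (c) of Theorem \ref{t:res} holds.

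Let $H^{\circ}$ be the subgroup of $H$ preserving the set of chosen frames, and let $H_i$ be its conjugate under right translation by $a_i$. Take $u = \nu^{1/2}$. Condition (a) holds by the definition of $Y_x$, and (b) holds by Lemma \ref{l:her} if $2\e_2 \leqs \e_1$. Let $v$ be the tuple provided by Theorem \ref{t:res}.

Suppose $h \in H$ fixes $va_i^{-1}$. Since $Z_i$ is $H$-invariant, it contains $(v_xa_{i,x}^{-1},d)$ for every $x$, where $d$ is the framing that $h$ maps to $d_{x^h}$. If $h \notin H^{\circ}$, then the patterns of $h$ change some flag. A connected component of the regions with a changed flag is then a cluster, and $v$ lies in the corresponding event. This is a contradiction. So $h \in H^{\circ}$, and hence $h=1$.
\end{proof}

\section{Affine, diagonal and twisted wreath groups}\label{s:aff}

\subsection{Affine groups}

Let $W$ be an $\FF_p$-space of order $\nu$. Then $\psi(g) = 1-\dim C_W(g)/\dim W$ defines a length function on $\GL(W)$, and $g$ fixes a proportion $\nu^{-\psi(g)}$ of the vectors.

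\begin{lem}\label{l:prim}
Let $K \leqs \GL(W)$ be irreducible and primitive, with components $S_1, \ldots, S_m$, and put $C = C_K(S_1\cdots S_m)$.
\begin{itemize}
\item[{\rm (i)}] The function $\psi$ is nondegenerate on each $S_i$, and $\psi(g) \geqs 1/4$ for $1 \ne g \in C$.
\item[{\rm (ii)}] At most $|K|^{C_0\theta}$ elements $g \in K$ have $\psi(g) \leqs \theta$.
\item[{\rm (iii)}] Suppose $0<\psi(g)<\kappa \leqs 1/4$ for some $g \in K$. Then $\log|C| = O(\kappa\log\nu)$ and $2^m \leqs \log\nu$, and after renumbering we have $\sum_{i \geqs 3}\log|S_i| \leqs 4\kappa\log\nu$.
\end{itemize}
\end{lem}

\begin{proof}
Every normal subgroup of $K$ acts homogeneously. This applies to $E = S_1\cdots S_m$, and so each $S_i$ acts homogeneously too. In particular $C_W(S_i)=0$, so $\psi$ is nondegenerate on $S_i$.

Let $Z$ be a maximal abelian normal subgroup of $K$. It spans a field $\FF$, and $\psi(z)=1$ for $1 \ne z \in Z$. Put $K_0 = C_K(Z)$ and let $F$ be the Fitting subgroup of $K_0$. Every abelian normal subgroup of $K$ contained in $K_0$ lies in $Z$. So $Z(F)=Z$ and $F$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. Also, $FE$ is the generalised Fitting subgroup of $K_0$, so $C_{K_0}(FE) = Z$.

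An element of $K \setminus K_0$ or $F \setminus Z$ has a nontrivial commutator lying in $Z$, so it has length at least $1/2$. An element of $(C \cap K_0) \setminus Z$ has a nontrivial commutator lying in $F$, so it has length at least $1/4$. This proves (i).

Part (ii) is trivial if $\theta \geqs 1/C_0$. Otherwise, the elements in question normalise each $S_i$ by Lemma \ref{l:length}(i), and by part (i) they are determined by their actions on the $\bar{S}_i$. Now apply Lemma \ref{l:length}(ii).

For (iii), the algebra spanned by $S_i$ is a matrix algebra ${\rm M}_{d_i}(\FF_i)$ with $d_i \geqs 2$. Assume $d_1 \geqs d_2 \geqs \cdots$, and put $D = \prod_id_i$ and $|F:Z| = e^2$. Absolutely irreducible modules for central products are tensor products. Viewing $W$ as a module for $FE$ over $\FF$, and for $E$ over $\FF_i$, we obtain
\[
\nu \geqs |\FF|^{eD}, \qquad \nu \geqs |\FF_i|^{D}.
\]
In particular, $2^m \leqs D \leqs \log \nu$.

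By (i), the element $g$ does not centralise some $S_i$. So $S_i$ has a nontrivial element of the form $[g,s]$ or $[[g,s],s']$. Its length is less than $4\kappa$, but at least $1/d_i$. Hence $d_1>1/(4\kappa)$. As $|S_i| \leqs |\FF_i|^{d_i^2}$, for $m \geqs 3$ we get
\[
\sum_{i \geqs 3}\frac{\log|S_i|}{\log\nu} \leqs \sum_{i \geqs 3}\frac{d_i^2}{D} \leqs \frac{m-2}{2^{m-3}d_1} \leqs 4\kappa.
\]

Finally, $(C \cap K_0)/Z$ acts faithfully on $F$ and trivially on the cyclic group $Z$. Modulo $Z$, the group $F$ has at most $2\log e$ generators. Each has at most $e^4$ possible images, since its $e^2$th power is fixed. Therefore $|C| \leqs |\FF|^2e^{8\log e}$, and $\log|C| = O(e\log|\FF|) = O(\kappa\log\nu)$.
\end{proof}

\begin{prop}\label{p:aff}
Theorem \ref{t:main} holds for affine groups.
\end{prop}

\begin{proof}
Here $\Omega = V$ is an $\FF_p$-space and $H \leqs \GL(V)$ is irreducible with $|H| \leqs |V|^{\e}$. Given $a_1, \ldots, a_t \in V$, we need a vector $v$ such that each $v-a_i$ is regular. Write $V = \bigoplus_{x \in I}X_x$, where $H$ permutes the summands transitively and $|I| \geqs 1$ is maximal. The group $K$ induced on a summand $W$ is irreducible and primitive. We regard $H$ as a coordinate group on the disjoint union of the summands.

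Put $\nu = |W|$, $\gamma = 1/(2C_0)$ and $\e_2 = \e_2(t,\gamma)$. Choose $\kappa$ small in terms of $\e_2$, and then $\e$ small in terms of $\kappa$ and $t$.

Suppose $\psi(g) \geqs \kappa$ for all $1 \ne g \in K$. Then we apply Theorem \ref{t:res} to the groups $G_{a_i}$, with $Y_x = X_x$, $u = \max\{2,\nu^{\kappa}\}$ and $\mathcal{E} = \emptyset$. Condition (a) is clear, and (b) follows from Lemma \ref{l:her}.

Otherwise, Lemma \ref{l:prim}(iii) applies and $\log\nu>1/\kappa$. Let $\mathcal{S}_x$ be the set of components $S$ of $K_x$ with $\log|\bar{S}|>\sqrt{\kappa}\log\nu$. There are at most two, and they satisfy condition (i) of Proposition \ref{p:frames}. It remains to verify (ii) and (iii).

The sum of $\log|\bar{S}|$ over the other components is $O(\sqrt{\kappa}\log\nu)$, and so are $\log|C|$ and $\log m!$. Hence $\log|K_d| = O(\sqrt{\kappa}\log\nu)$ for each framing $d$. An element of $K_d$ that normalises every component centralises those in $\mathcal{S}_x$. So the proof of Lemma \ref{l:prim}(ii) shows that $K_d$ has at most $\nu^{O(\sqrt{\kappa}\,\theta)}$ elements of length at most $\theta$. By \eqref{e:zeta},
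\[
\sum_{1 \ne g \in K_d}\nu^{-\psi(g)/4} \leqs \min\{\e_2,1/4\},
\]
and (ii) follows.

Let $d \ne d'$. The elements of $K$ mapping $d$ to $d'$, if there are any, form a coset $K_dg_1$. Choose $g_1$ of least length and put $w_1 = \psi(g_1)\log\nu \geqs 1$. By parts (i) and (iii) of Lemma \ref{l:length}, we have $w_1 \geqs w(d,d')/C_0$. For $g \in K_d$,
\[
\psi(gg_1) \geqs \max\{\psi(g_1),\psi(g)/2\} \geqs \psi(g_1)/2+\psi(g)/4.
\]
So the proportion of vectors fixed by some element of the coset is at most
\[
2^{-w_1}+\tfrac{1}{4}\,2^{-w_1/2} \leqs 2^{-w_1/2} \leqs 2^{-\gamma w(d,d')}.
\]
This is (iii), and Proposition \ref{p:frames} provides the required vector.
\end{proof}

\subsection{Diagonal and twisted wreath groups}

\begin{prop}\label{p:diag}
Theorem \ref{t:main} holds for groups with a unique minimal normal subgroup $V = T^k$, where $T$ is non-abelian simple, $k \geqs 2$, and $D = V \cap H$ is trivial or subdirect in $V$.
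\end{prop}

\begin{proof}
Write $H = G_\alpha$, and let the $X_x$ be disjoint copies of the simple factors of $V$. The maps $v \mapsto y^{-1}v^h$, with $y \in D$ and $h \in H$, form a coordinate group $\widehat{H}$. It is transitive on $I$ and normalises the right translations, and $|\widehat{H}| \leqs |H|^2 \leqs |V|^{2\e}$.

If $h \in H$ fixes $\alpha^v$, then $v^h \in Dv$. As $C_G(V)=1$, it follows that $\{\alpha,\alpha^v\}$ is a base whenever $v$ has trivial stabiliser in $\widehat{H}$. So given vertices $\alpha^{a_1}, \ldots, \alpha^{a_t}$ with $a_i \in V$, it suffices to find $v$ such that each $va_i^{-1}$ has trivial stabiliser in $\widehat{H}$.

The group $K$ induced on a factor lies in the holomorph of $T$. The fixed points of $1 \ne g \in K$, if any, form a coset of a proper subgroup. Put $\e_2 = \e_2(t,1)$. If $\log|T|<1/\e_2$ and $\e$ is small enough, then Lemma \ref{l:her} and Theorem \ref{t:res} give the result, with $Y_x=X_x$, $u=2$ and $\mathcal{E} = \emptyset$.

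Otherwise we use Proposition \ref{p:frames}, with $\nu = |T|$. If $D=1$, then $\Inn(T) \leqs K \leqs \Aut(T)$ by the O'Nan--Scott theorem \cite{LPS}, and we take $\mathcal{S}_x = \{\Inn(T)\}$. If $D$ is subdirect, then we let $\mathcal{S}_x$ consist of the groups of left and right translations of $T$. In both cases these subgroups are normal in $K$ and their product has trivial centraliser. Thus $K_d=1$, and at most one element $g$ maps $d$ to $d'$. For each $S \in \mathcal{S}_x$, this element fixes at most $|C_S(g)|$ points. So conditions (i)--(iii) hold with $\gamma=1$.
\end{proof}

\section{Almost simple and product type groups}\label{s:as}

\subsection{Almost simple groups}

For the application to product type groups we need many common neighbours. The methods in this subsection are standard.

\begin{prop}\label{p:as}
For every $t$ there exists $\e_3>0$ such that if $G$ is almost simple and primitive with $|H| \leqs n^{\e_3}$, then any $t$ vertices of $\Sigma(G)$ have at least $n^{1/2}$ common neighbours.
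\end{prop}

Let $T$ be the socle of $G$. Then $2 \leqs |H| \leqs n^{\e_3} \leqs |T|^{\e_3}$, so we may assume that $n$ and $|T|$ are large. The conclusion holds if $Q(G) \leqs 1/(2t)$. Following \cite{LSh99}, we have
\begin{equation}\label{e:Q}
Q(G) \leqs \sum_{g}\frac{|g^G \cap H|}{|g^G|},
\end{equation}
where $g$ ranges over the elements of prime order in $H$.

\begin{lem}\label{l:lie}
Proposition \ref{p:as} holds if $T$ is of Lie type.
\end{lem}

\begin{proof}
If the rank of $T$ is bounded, then every proper subgroup of $T$ has index at least $|T|^{c'}$ for some $c'>0$. So $Q(G) \leqs |H|^2|T|^{-c'}$, which is small. We may therefore assume that $T$ is classical, with natural module $V = \FF_q^m$ and $m$ large.

For $g \in \PGL(V)$, let $s(g)$ be the codimension of the largest eigenspace of a preimage over $\overline{\FF}_q$. There is an absolute constant $c>0$ such that each $g \in G$ of prime order satisfies $|g^G| \geqs q^{cms(g)}$ if $g \in \PGL(V)$, and $|g^G| \geqs q^{cm^2}$ otherwise (see \cite[Section 3]{Bur}). Let $N_s$ be the number of $g \in H \cap \PGL(V)$ with $s(g)=s$. We claim that $N_s \leqs q^{cms/4}$. Given this, \eqref{e:Q} yields
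\[
Q(G) \leqs \sum_{s \geqs 1}q^{-cms/2}+|H|^2q^{-cm^2} \leqs \frac{1}{2t}.
\]

Put $k_0 = \lceil 32/c\rceil$. As $|H| \leqs q^{\e_3m^2}$, in proving the claim we may assume that $s<m/(2k_0)$. The largest eigenspace is then defined over $\FF_q$. So we need only count the elements with fixed space of codimension $s$ in the preimage $\widehat{H} \leqs \GL(V)$ of $H \cap \PGL(V)$.

By Aschbacher's theorem \cite{Asch} and \cite[Chapter 4]{KL}, either $\widehat{H}$ is irreducible, or $H$ lies in one of the classes $\mathcal{C}_1$ and $\mathcal{C}_2$. The bound on $|H|$ excludes $\mathcal{C}_1$, and also the members of $\mathcal{C}_2$ with fewer than $k_0$ summands. Since $\widehat{H}$ contains the scalars, irreducibility and systems of imprimitivity are the same over $\FF_q$ as over the prime field. Thus $\widehat{H}$ permutes the summands of a decomposition of $V$ into $k \geqs 1$ subspaces of dimension $a = m/k$, where either $k \geqs k_0$, or the group induced on each summand is irreducible and primitive over the prime field.

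Suppose $k \geqs k_0$. An element $g$ of the kind we are counting moves at most $2s/a$ summands. There are at most $(m+1)^{4s}q^{2as}$ choices for these summands and the action on them. On the remaining summands, $g-1$ is a sum of $s$ maps of rank at most one, each on a single summand. This gives at most $(mq^{2a})^s$ further choices. So $N_s \leqs (m+1)^{5s}q^{4ms/k} \leqs q^{cms/4}$.

If $k<k_0$, then $g$ fixes every summand and has length at most $sk/m$ on each of them. Lemma \ref{l:prim}(ii) gives $N_s \leqs |\widehat{H}|^{C_0k^2s/m}$, and the claim follows because $|\widehat{H}| \leqs q^{1+\e_3m^2}$.
\end{proof}

\begin{lem}\label{l:alt}
Proposition \ref{p:as} holds if $T = A_m$.
\end{lem}

\begin{proof}
If $H$ is intransitive on $\{1, \ldots, m\}$, then $|H|>n$. If $H$ is primitive, then $Q(G) \to 0$ as $m \to \infty$ by a theorem of Cameron and Kantor \cite{CK}. So we may take $\Omega$ to be the set of partitions into parts of size $b$. Since $|H| \geqs \frac{1}{2}(b!)^{m/b}(m/b)!$ and $n \leqs m^m$, we may assume that $\mu = bm^{1/b}$ is at most $m^{1/20}$.

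Let $\alpha_1, \ldots, \alpha_t$ be the given partitions and fix a partition $\alpha_0$. Choose $\pi \in S_m$ uniformly at random, and put $\beta = \alpha_0^{\pi^{-1}}$. An event is \emph{canonical of size $s$} if it prescribes the images of $s$ points under $\pi$. By a theorem of Lu and Sz\'ekely \cite{LuSz}, joining incompatible canonical events gives a negative dependency graph for the Lov\'asz local lemma.

Call a canonical event of size $2$ \emph{bad} if it sends two points in a part of some $\alpha_i$ into a single part of $\alpha_0$. It has probability $p = 1/(m(m-1))$. Each point of the domain or range occurs in at most $tmb^2$ bad events, so the local lemma applies with all weights equal to $2p$. Let $B$ be the event that no bad event occurs. The lemma and its usual conditional form give
\[
\PP(B) \geqs (1-2p)^{tm^2b^2} \geqs e^{-5tb^2}, \qquad \PP(A \mid B) \leqs (1-2p)^{-2stmb^2}\PP(A) \leqs 2^s\,\PP(A)
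\]
for every canonical event $A$ of size $s$.

Suppose that $B$ holds, and that an element $g \in S_m$ of prime order $r$ fixes $\alpha_i$ and $\beta$. Let $g$ have $j$ nontrivial cycles, and put $s=rj$ and $g' = g^{\pi}$. No nontrivial cycle of $g$ lies inside both a part of $\alpha_i$ and a part of $\beta$. So for one of the pairs $(g,\alpha_i)$ and $(g',\alpha_0)$, at most $j/2$ of these cycles lie inside parts.

The stabiliser of a partition has at most $\binom{m}{l}\mu^s$ elements of this cycle type with exactly $l$ nontrivial cycles inside parts. Indeed, there are at most $\binom{m}{l}$ choices for the least points of these $l$ cycles, at most $m^{s/b}$ for the permutation of the parts, and then at most $b$ for the image of each moved point. Hence the number of possible pairs $(g,g')$ is at most
\[
2 \cdot 2^s\mu^s\frac{m^j}{j!} \cdot 2^s\mu^sm^{j/2}.
\]
The event $g^{\pi}=g'$ is a union of $r^jj! \leqs 2^sj!$ canonical events of size $s$, each of probability at most $(e/m)^s$. Since $j \leqs s/2$, the probability that $\{\alpha_i,\beta\}$ is not a base, conditional on $B$, is at most
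\[
\sum_{s \geqs 2}2s\left(16e\mu^2m^{-1/4}\right)^s \leqs \frac{1}{2t}.
\]
So there are at least $\frac{1}{2}e^{-5tb^2}n$ common neighbours. This exceeds $n^{1/2}$, as $b \leqs m^{1/20}$ and $n \geqs 2^m$.
\end{proof}

Proposition \ref{p:as} follows from Lemmas \ref{l:lie} and \ref{l:alt}.

\subsection{Product type groups}

\begin{prop}\label{p:prod}
Theorem \ref{t:main} holds for groups $G \leqs L \wr S_k$ in product action on $\Gamma^k$, where $L \leqs \Sym(\Gamma)$ is almost simple and primitive with socle $T$, and $T^k$ is the unique minimal normal subgroup of $G$.
\end{prop}

\begin{proof}
Let $\omega \in \Gamma$. Then $2^k \leqs |T_\omega|^k \leqs |H| \leqs |\Gamma|^{\e k}$. So if $\e$ is small enough, then $|\Gamma|$ is large and $|L_\omega| \leqs |T_\omega||\Out(T)| \leqs |\Gamma|^{\e_3}$.

Let $\alpha_1, \ldots, \alpha_t \in \Gamma^k$. Regard the groups $H_i = G_{\alpha_i}$ as coordinate groups on $k$ copies of $\Gamma$. They are transitive on the copies, since $G = T^kH_i$. Let $Y_x$ be the set of common neighbours of $\alpha_{1,x}, \ldots, \alpha_{t,x}$ in $\Sigma(L)$, and put $u = |\Gamma|^{1/2}$. Proposition \ref{p:as} gives $|Y_x| \geqs u$.

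A nontrivial element of $L$ fixing $\alpha_{i,x}$ has no fixed points in $Y_x$, so condition (a) of Theorem \ref{t:res} holds. Condition (b) follows from Lemma \ref{l:her}. Taking $\mathcal{E} = \emptyset$, we obtain a common neighbour of the $\alpha_i$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $G$ be primitive with $1<|H| \leqs n^{\e}$, where $\e<1$. If $G$ had two minimal normal subgroups, then both would be regular and we would have $|H| \geqs n$. So $G$ has a unique minimal normal subgroup.

By the O'Nan--Scott theorem \cite{LPS}, the group $G$ is affine, almost simple, or of one of the forms in Propositions \ref{p:diag} and \ref{p:prod}. Here Proposition \ref{p:diag} covers the diagonal groups, the product actions built from them, and the twisted wreath products. Theorem \ref{t:main} now follows from Propositions \ref{p:aff}, \ref{p:diag}, \ref{p:as} and \ref{p:prod}, on taking $\e(t)$ to be the least of the four constants. \qed

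\vspace{2mm}

The first assertion of Corollary \ref{c:one} is the case $t=2$. For the second, if any $t$ vertices have a common neighbour, then we can build a clique of size $t+1$ one vertex at a time.

Finally, Corollary \ref{c:two} is trivial if $H=1$. Otherwise, let $w \in V$, and let $v$ be a common neighbour of $0$ and $w$ in $\Sigma(V{:}H)$. Then $v$ and $w-v$ are regular vectors with sum $w$.

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{BCT} R.E. Bixby, W.H. Cunningham and D.M. Topkis, \emph{The partial order of a polymatroid extreme point}, Math. Oper. Res. \textbf{10} (1985), 367--378.

\bibitem{Bur} T.C. Burness, \emph{Fixed point ratios in actions of finite classical groups, II}, J. Algebra \textbf{309} (2007), 80--138.

\bibitem{BG} T.C. Burness and M. Giudici, \emph{On the Saxl graph of a permutation group}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 219--248.

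\bibitem{BH} T.C. Burness and H.Y. Huang, \emph{On the Saxl graphs of primitive groups with soluble stabilisers}, Algebr. Comb. \textbf{5} (2022), 1053--1087.

\bibitem{CK} P.J. Cameron and W.M. Kantor, \emph{Random permutations: some group-theoretic aspects}, Combin. Probab. Comput. \textbf{2} (1993), 257--262.

\bibitem{CD} H. Chen and S. Du, \emph{On the Burness--Giudici conjecture}, Comm. Algebra \textbf{51} (2023), 5019--5045.

\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Math., vol. 163, Springer, 1996.

\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, \emph{A proof of Pyber's base size conjecture}, Adv. Math. \textbf{331} (2018), 720--747.

\bibitem{F1} J.B. Fawcett, \emph{The base size of a primitive diagonal group}, J. Algebra \textbf{375} (2013), 302--321.

\bibitem{F2} J.B. Fawcett, \emph{Bases of twisted wreath products}, J. Algebra \textbf{607} (2022), 247--271.

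\bibitem{HLM} Z. Halasi, M.W. Liebeck and A. Mar\'oti, \emph{Base sizes of primitive groups: bounds with explicit constants}, J. Algebra \textbf{521} (2019), 16--43.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series, vol. 129, Cambridge University Press, 1990.

\bibitem{LP} M. Lee and T. Popiel, \emph{Saxl graphs of primitive affine groups with sporadic point stabilisers}, arXiv:2108.02470.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 389--396.

\bibitem{LSh99} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{LSh01} M.W. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. \textbf{154} (2001), 383--406.

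\bibitem{LuSz} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz Local Lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in combinatorics 1989, London Math. Soc. Lecture Note Series, vol. 141, Cambridge University Press, 1989, 148--188.

\bibitem{MT} R.A. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010), Art. 11.

\bibitem{PS} C.E. Praeger and J. Saxl, \emph{On the orders of primitive permutation groups}, Bull. London Math. Soc. \textbf{12} (1980), 303--307.

\bibitem{RT} A. Rizzoli and A.R. Thomas, \emph{Common neighbour conjectures for Saxl graphs fail at every base size}, arXiv:2609.01367.

\end{thebibliography}

\end{document}
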